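# Power Laws in the Bias, Temperature and Thickness Dependence of Hot Electron Magnetocurrent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hot electron transport through a spin-valve base, keeping the electrons that scatter inelastically and are still collected. The model includes elastic scattering, interface reflection, spin flips and secondary electrons to all orders. We prove two-sided bounds on the ratio of the collector currents at every thickness, and obtain its exact asymptotic form when the minority channels are opaque. Attenuation models give a magnetocurrent that is exponential in the thickness. We find power laws instead, with an exponent $\theta$ fixed by the low-energy spin-flip spectrum. At zero temperature the magnetocurrent falls with bias, initially as $(eV-V_B)^{-\theta}$. At finite temperature it has exactly one maximum. It then descends to a plateau, given in closed form, which depends on neither the tunnel barrier nor the thickness of the second ferromagnet.

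## I. Introduction

The spin-valve transistor of Monsma *et al.* [1] made it possible to study spin dependent transport well above the Fermi level, and Jansen *et al.* [2] found a large magnetocurrent in it at room temperature. Hong [3] examined the bias and temperature dependence for injection through a tunnel barrier. He attenuated each spin with its own inelastic mean free path and assumed a temperature law for the hot electron spin polarization. In his qualitative calculation the magnetocurrent rises with bias and then saturates.

Later work refined this picture. Vlutters *et al.* added elastic and interface scattering in a Boltzmann calculation [4], and discussed thermal and spontaneous spin-wave scattering as causes of attenuation [5]. Van Dijken, Jiang and Parkin measured very large magnetocurrents and a nonmonotonic bias dependence [6]. The latter was modeled numerically through scattering in the base and the band structure of the collector [7]. Rashba [8] gave an analytical theory in which the first inelastic collision removes an electron. He noted that it fails well above the Schottky barrier, where scattered electrons keep enough energy to be collected. To our knowledge, no controlled analytical solution for the spin valve includes those electrons.

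Several of our ingredients have earlier sources. Energy cascades in hot electron spin filters were studied by Filipe *et al.* [9]. Power laws in bias from magnon emission are known in tunnel junctions [10]. That deep penetration is governed by the least attenuated energy, with power-law corrections, goes back to work on gamma rays [11]. First-passage matrices are standard for Markov fluid models [12].

In this work we retain the whole inelastic cascade. We show that in a thick base the scattered electrons carry almost all of the antiparallel current, and that the bias dependence is then opposite to that of Ref. [3]. The temperature dependence is derived from the transport equation, with no assumed law for the polarization.

## II. Model Study

The base occupies $0\le x\le L$. It consists of entrance layers, a ferromagnet $F_1$, a normal spacer, a ferromagnet $F_2$ and exit layers, each homogeneous. Only the thicknesses $w_1,w_2\ge w_0$ of the ferromagnets are varied. The right face of $F_1$ is at $x_1$, and $\uparrow$ is its majority spin. The antiparallel (AP) configuration is obtained from the parallel (P) one by interchanging the spin labels behind the spacer.

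Energies lie in a bounded window that contains $eV$ and has the Schottky barrier height $V_B$ in its interior. Electrons leaving the window are lost. We set $k_B=1$ and write
$$\varepsilon=E-V_B,\qquad v=eV-V_B,\qquad v_+=\max(v,0).$$
The positive constants $c,C,\gamma$ may change from line to line, but do not depend on $w_1,w_2,V,T$.

*Elastic motion.* Directions of motion are represented by any finite number of channels, at least one of them right-moving. Per unit distance $|dx|$, an electron is scattered from each channel to each other channel at a positive rate. It also suffers inelastic collisions at a positive rate. Internal interfaces act by substochastic matrices with positive entries, and the outer surfaces reflect by arbitrary substochastic matrices. These elastic processes conserve spin. All rates and matrices may depend on spin and are continuous in $(E,T)$, except that reflection at the collector may jump at $V_B$.

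Let $G_\sigma(y|x)$ be the channel matrix of mean numbers of passages through the plane $y$, made before the first inelastic collision by an electron starting at $x$.

In an infinite ferromagnet, let $\Pi(z)$ be the matrix of probabilities of first passage to a distance $z$ on the right, between right-moving channels. It is a semigroup of positive matrices, so the Perron–Frobenius theorem gives
$$e^{\kappa z}\Pi(z)=l\,h^{\mathsf T}+O(e^{-\gamma z}),\qquad h^{\mathsf T}\Pi(z)=e^{-\kappa z}h^{\mathsf T},\qquad h^{\mathsf T}l=1, \tag{1}$$
with positive vectors $l,h$. This defines the inverse attenuation length $\kappa$. We assume that the majority values $\kappa_1,\kappa_2$ have continuous energy derivatives with
$$0<b_0\le\partial_E\kappa_n\le b,$$
and that the minority values exceed them by at least a fixed positive amount.

*Inelastic collisions.* An electron of energy $E+\omega$ produces electrons of energy $E$, counting primaries and secondaries together, at the rate
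$$K(x;E,\omega)=k(x;E,\omega,T)\,B(\omega),\qquad B(\omega)=\frac{|\omega|^{\theta-1}}{|1-e^{-\omega/T}|},\qquad\theta>1, \tag{2}$$
per unit distance and energy. Here $k$ is a bounded nonnegative matrix in channel and spin, constant in $x$ within each layer. It is continuous for $\omega\ge0$ and for $\omega\le0$ separately. Its limits at $E=V_B$, $T=0$, $\omega\to0^\pm$ are called $k^\pm$.

We assume that $k^+$ has a positive minority-to-majority entry in $F_2$, and that $k^-$ has a positive majority-to-minority entry in $F_1$. These describe magnon emission and absorption. Local scattering from gapless three-dimensional magnons has $\theta=3/2$. Electron–hole pairs have $\theta=2$, and are also covered by Eq. (2) with any smaller $\theta$.

*Injection and collection.* The injected flux is $S(E,V)f(E-eV)$, where $f(E)=(1+e^{E/T})^{-1}$. The vector $S$ contains the emitter density of states and the barrier transmission. We require only that it be continuous and nonnegative, with a positive $\uparrow$ component.

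The spin independent collection probability $t_j(E)$ vanishes below $V_B$ and behaves as $(t_j+o(1))\varepsilon^p$ above it, with $p\ge0$ and $\sum_jt_j>0$. Ref. [3] has $p=0$, and the usual threshold laws have $p=1$ or $3/2$ [13].

The flux $\varphi$ and the collector current are given by
$$\varphi(y,E)=G(y|0)Sf(E-eV)+\int_0^L\!dx\,G(y|x)\int\!d\omega\,K(x;E,\omega)\,\varphi(x,E+\omega), \tag{3}$$
$$I=\sum_{j,\sigma}\int dE\;t_j(E)\,\varphi_{j\sigma}(L,E),\qquad MC=\frac{I^P-I^{AP}}{I^{AP}}. \tag{4}$$
The currents of Ref. [3] follow by taking one channel and dropping the second term of Eq. (3).

We fix any $\varrho<1$ and $N\ge0$, and assume
$$bLT\le\varrho,\qquad T\le T_0,\qquad v\ge-NT\quad(v>0\text{ if }T=0), \tag{5}$$
where the constant $T_0$ is chosen below. The relevant energy scale $\Delta$ is defined by
$$\frac1\Delta=a_1+\frac1{v_++T},\qquad a_n=w_n\,\partial_E\kappa_n(V_B)\big|_{T=0}. \tag{6}$$

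We first remove the majority attenuation from the Green's function. Put
$$\Lambda(x,E)=\kappa_1\min(x,x_1)+\kappa_2(x-x_1)_+,\qquad g_\sigma(y|x)=e^{\Lambda(y,E)-\Lambda(x,E)}G_\sigma(y|x).$$
Let $m_\sigma(x,y)$ be the length of ferromagnet between $x$ and $y$ in which $\sigma$ is the minority spin.

**Lemma 1.** *The entries of $g$ satisfy*
$$g_\sigma(y|x)\le Ce^{-\gamma m_\sigma(x,y)}\quad(y\ge x),\qquad g_\sigma(y|x)\le Ce^{-\gamma(x-y)}\quad(y<x). \tag{7}$$
*Let $w_1,w_2\to\infty$, $T\to0$ and $E\to V_B$ (from above where $L$ appears), with $x,z$ fixed. Then*
$$\begin{aligned}
g^{AP}_\uparrow(x_1+z|x)&\to\Phi(z)H(x)^{\mathsf T},\\
g^{AP}_\downarrow(L|x_1+z)&\to R\,\Psi(z)^{\mathsf T},\\
g^{P}_\uparrow(L|x)&\to\chi\,R\,H(x)^{\mathsf T}.
\end{aligned}\tag{8}$$
*The scalar $\chi$ and the vectors $H,\Phi,\Psi,R$ are positive. At $x=0$ and $L$ this refers to right-moving channels. For $x=0$ and $z$ in a fixed interval inside $F_2$, the corresponding entries of the three matrices are at least $c$ for all $w_1,w_2\ge w_0$.*

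*Proof.* At least every second crossing of a plane leads into a stretch of fixed length free of interfaces. There an inelastic collision has probability at least $c$. Hence $G\le C$, which gives the second bound in (7).

To traverse an interval $[x',y']$ inside a ferromagnet, a path must go from its last crossing of $x'$ to $y'$ within that layer. By $G\le C$ and Eq. (1), this has probability at most $Ce^{-\kappa(y'-x')}$. Multiplying over the layers at the first-passage times gives the first bound.

Now take a ferromagnet in which $\sigma$ is the majority spin, and measure $y$ from its left face. For a given starting state, let $e^{-\kappa y}\xi(y)$ be the vector of first-passage probabilities to $y$. Passage from $y$ to $y'>y$ differs from that in the infinite medium only through paths that return to the face. In either geometry these have probability at most $Ce^{-\kappa y'}$. Therefore
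$$\xi(y')=\left[e^{\kappa(y'-y)}\Pi(y'-y)+O(e^{-\kappa y})\right]\xi(y).$$
By Eq. (1), $h^{\mathsf T}\xi(y')=[1+O(e^{-\kappa y})]\,h^{\mathsf T}\xi(y)$, so $h^{\mathsf T}\xi$ has a positive limit. Taking $y'=2y$ shows that $\xi$ tends to this limit times $l$. The convergence is uniform in $(E,T)$, so the limit is continuous.

Cut each path in (8) at its first passage through a plane at a fixed distance before the right face of the thick layer it crosses. The earlier part converges to a positive multiple of $l$, as just shown. The later part covers a bounded distance, and is affected by remote faces only to order $e^{-\gamma w_n}$. By (7), the same holds for the effect of the left face of $F_1$ on a path starting near the spacer. This gives the first two limits. Cutting in both ferromagnets gives the third.

The vector $H$ involves only the entrance side, and $R$ only the majority spin on the exit side, so both are the same in P and AP. The lower bounds hold because $\xi$ is positive at bounded distances and converges uniformly to a positive limit. ∎

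We next control the cascade. For a large constant $M_0$, put
$$M=M_0+\Big[v_++\frac{4T}{1-\varrho}\Big]^{-1},\qquad T_0=\frac{1-\varrho}{4M_0},\qquad r(x)=(M+x)^{-\theta}.$$
Then $Mv\le C$ and $(M+bL)T\le\varrho'\equiv(1+\varrho)/2<1$. Also $r_1\equiv r(x_1)$ lies between $c\Delta^\theta$ and $C\Delta^\theta$.

The reduced flux $u=e^{\Lambda}\varphi$ obeys
$$\begin{aligned}
u(y,E)&=g(y|0)Sf+\int dx\,g(y|x)\,q(x,E),\\
q(x,E)&=\int d\omega\,K\,e^{\Lambda(x,E)-\Lambda(x,E+\omega)}\,u(x,E+\omega).
\end{aligned}\tag{9}$$
Define $U_\sigma(x)=\sup_{E,j}e^{M(E-eV)}u_{j\sigma}(x,E)$.

**Lemma 2.** *For $M_0$ large enough, the multiple scattering series of Eq. (9) converges, and*
$$U_\sigma\le C,\qquad e^{M(E-eV)}q(x,E)\le Cr(x). \tag{10}$$
*In P, $U_\downarrow(L)\le C(e^{-\gamma L}+r_1)$. In AP,*
$$\begin{aligned}
U_\uparrow(y)&\le C[e^{-\gamma(y-x_1)}+r(y)]&&(y>x_1),\\
U_\downarrow(y)&\le C[e^{-\gamma y}+r(y)]&&(y<x_1),\\
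U_\downarrow(y)&\le C[e^{-\gamma w_1}+r_1]&&(y>x_1).
\end{aligned}\tag{11}$$

*Proof.* We use $b_0x\le\partial_E\Lambda\le bx$. Energy losses contribute to the weighted kernel at most
$$C\int_0^\infty B(\omega)e^{-(M+b_0x)\omega}d\omega\le C[(M+b_0x)^{-\theta}+T^\theta].$$
Energy gains contribute at most
$$C\int_0^\infty\frac{\omega^{\theta-1}e^{\varrho'\omega/T}}{e^{\omega/T}-1}\,d\omega\le CT^\theta.$$
Since $T\le C/(M+L)$, both are at most $Cr(x)$. Since $MT\le1$, we also have $f(E-eV)\le e^{-M(E-eV)}$. Writing $\bar g_\sigma$ for the bounds in (7), we obtain
$$U_\sigma(y)\le C\bar g_\sigma(y|0)+C\int dx\,\bar g_\sigma(y|x)\,r(x)\,[U_\uparrow(x)+U_\downarrow(x)], \tag{12}$$
with $C$ independent of $M_0$.

Now $\int_0^\infty r\,dx\le M_0^{1-\theta}/(\theta-1)$. For large $M_0$ the scattering operator therefore has norm at most $1/2$, which proves (10).

Insert $U\le C$ into (12), and use $r(x)\le(1+|x-y|)^\theta r(y)$. This gives the bound in P and the first two lines of (11).

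For the last line, let $Q=\sup_{y>x_1}U_\downarrow(y)$. The direct term in (12) is at most $Ce^{-\gamma w_1}$. Collisions at $x<x_1$ give at most $C\int e^{-\gamma(x_1-x)}r\,dx\le Cr_1$. Collisions of $\uparrow$ electrons at $x>x_1$ give at most $Cr_1$, by the first line of (11). Those of $\downarrow$ electrons give at most $CQ\int r\,dx\le Q/2$. Solving for $Q$ completes the proof. ∎

## III. Results and Discussions

Our first result holds at every thickness and bias allowed by the model.

**Result 1.** *With $w=\min(w_1,w_2)$,*
$$c\,\Delta^\theta\le\frac{I^{AP}}{I^P}\le C\left(\Delta^\theta+e^{-\gamma w}\right). \tag{13}$$

*Proof.* Let
$$J=\int_0^{1/(2M)}\varepsilon^pe^{-\Lambda(L,V_B+\varepsilon)}\,d\varepsilon.$$
We have $u_{j\sigma}\le CU_\sigma e^{-M\varepsilon}$, and $e^{-\Lambda}$ decreases with energy. Hence $I\le CJ[U_\uparrow(L)+U_\downarrow(L)]$. By Lemma 2,
$$I^P\le CJ,\qquad I^{AP}\le CJ(\Delta^\theta+e^{-\gamma w}).$$

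All terms of the scattering series are nonnegative, so single terms give lower bounds. By (5), $f(\varepsilon-v)\ge c$ for $\varepsilon<1/M$. The elastic term and Lemma 1 then give $I^P\ge cJ$.

In AP, keep only the paths with one flip $\uparrow\to\downarrow$ in a fixed interval of $F_2$, with $0<\varepsilon,\omega<1/(2M)$. For large $M_0$, continuity keeps the positive entry of $k$ above $c$ in this range. Thus
$$I^{AP}\ge cJ\int_0^{1/(2M)}\omega^{\theta-1}e^{-Cx_1\omega}\,d\omega\ge cJ\Delta^\theta.\qquad∎$$

To give the exact asymptotic form, define
$$A_\pm=\frac1\chi\int dz\;\Psi(z)^{\mathsf T}\,k^\pm_{\uparrow\to\downarrow}(x_1+z)\,\Phi(z),\qquad A(\omega)=A_{\operatorname{sgn}\omega}\,B(\omega), \tag{14}$$
with $k^\pm$ taken in AP. By (7), $\Phi$ decays exponentially into $F_2$ and $\Psi$ into $F_1$, so the integral converges. The two numbers $A_\pm$ are positive. They depend only on the $F_1$/spacer/$F_2$ junction at the energy $V_B$.

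**Result 2.** *Consider any sequence of thicknesses, biases and temperatures along which $\Delta\to0$, $w_2\Delta$ stays bounded and $w/\ln(1/\Delta)\to\infty$. Then $\rho\cdot MC\to1$, where*
$$\rho=\frac{\displaystyle\int_0^\infty\! d\varepsilon\,\varepsilon^pe^{-(a_1+a_2)\varepsilon}\int_{-\infty}^{\infty}\!d\omega\,A(\omega)\,e^{-a_1\omega}f(\varepsilon+\omega-v)}{\displaystyle\int_0^\infty\! d\varepsilon\,\varepsilon^pe^{-(a_1+a_2)\varepsilon}f(\varepsilon-v)}. \tag{15}$$

*Proof.* By (5) and (6), $T\le2\Delta$ and $v_++T\ge\Delta$. It suffices to treat subsequences on which $T/\Delta$, $a_n\Delta$, $v/\Delta$ and $M$ converge, the last two possibly to $+\infty$. In units of $\Delta$, the function $f(\varepsilon-v)$ then converges almost everywhere, and its limit is not identically zero on $\varepsilon>0$. Note also that $e^{-\gamma w}$ is smaller than any power of $\Delta$.

*Step 1: the cascade changes only a common factor.* Set
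$$s=H(0)^{\mathsf T}S_\uparrow(V_B,V)+\int dx\,H(x)^{\mathsf T}q^P_\uparrow(x,V_B).$$
By (7) and (10), $c\le s\le C$. We claim that, for fixed $z$ and almost every fixed $\varepsilon/\Delta$,
$$\begin{aligned}
u^{AP}_\uparrow(x_1+z,E)&=s\,f(\varepsilon-v)\,\Phi(z)+o(1),\\
u^P_\uparrow(L,E)&=s\,f(\varepsilon-v)\,\chi R+o(1)\qquad(\varepsilon>0).
\end{aligned}\tag{16}$$

If $M\to\infty$, Eq. (10) gives $\int q\,dx=O(M^{1-\theta})\to0$ at these energies. The claim then follows from (8) and (9).

If $M$ stays bounded, then $v\ge c$ and $f(\varepsilon-v)\to1$. Moreover $u\le C$ and $q\le C(1+x)^{-\theta}$ throughout the window. By (8) and dominated convergence, it is enough to show that $q(x,E)-q^P(x,V_B)\to0$ at fixed $x$, in both configurations.

As $E\to V_B$ and $T\to0$, the kernel in (9) converges in $L^1$ of the initial energy. Since $u$ is bounded, $q(x,E)-q(x,V_B)\to0$.

To compare the configurations, write (9) as $q=\mathcal F(q)$. By the kernel bound in Lemma 2, $\mathcal F$ is a contraction with constant $1/2$ in the norm $\|q\|=\int dx\,\sup_{E,j,\sigma}e^{M(E-eV)}|q|$. Hence
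$$\|q^P-q^{AP}\|\le2\,\|\mathcal F^P(q^{AP})-\mathcal F^{AP}(q^{AP})\|.$$
At fixed positions, $K$ is eventually the same in P and AP. The two Green's functions differ only through paths that reach $F_2$, so their difference tends to zero uniformly in $E$. Dominated convergence makes the right side vanish. Applying $q=\mathcal F(q)$ once more gives convergence at each fixed $x$. This proves (16).

*Step 2: the AP current comes from flips near the spacer.* All bounds in this step carry the factor $e^{-M\varepsilon}$. Inserting (11) into (12) gives $U_\uparrow(L)=O(\Delta^{2\theta})$.

For the $\downarrow$ flux at $L$, the direct term is $O(e^{-\gamma w_1})$. By (11), the collisions $\downarrow\to\downarrow$ contribute $O(\Delta^{2\theta-1})$. The collisions $\uparrow\to\downarrow$ at $x=x_1+z$ contribute a density of at most
$$Cr_1e^{-\gamma|z|/2}+Cr(x)^2\,\Theta(z).$$
The second term integrates to $O(\Delta^{2\theta-1})$. Because $\theta>1$, only the first term survives at order $\Delta^\theta$.

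*Step 3: passage to the limit.* For bounded $z$ and $\omega=O(\Delta)$,
$$\Lambda(x_1+z,E)-\Lambda(x_1+z,E+\omega)=-a_1\omega+o(1).$$
For losses, the $\omega$ integrand is dominated by $CB(\omega)e^{-c\omega/\Delta}$. For gains it is dominated by $C|\omega|^{\theta-1}e^{\varrho'|\omega|/T}/(e^{|\omega|/T}-1)$. Both bounds increase with $T$, so we may put $T=2\Delta$ in them. Equations (8), (9) and (16) now give
$$u^{AP}_\downarrow(L,E)=s\chi R\int d\omega\,A(\omega)e^{-a_1\omega}f(\varepsilon+\omega-v)+o(\Delta^\theta).$$
In P, the $\downarrow$ flux at $L$ is $o(1)$ by Lemma 2.

Finally, $\Lambda(L,E)-\Lambda(L,V_B)=(a_1+a_2)\varepsilon+o(1)$, and the integral in (4) is dominated by $C\varepsilon^pe^{-c\varepsilon/\Delta}$. The factor $s\chi\,e^{-\Lambda(L,V_B)}\sum_jt_jR_j$ cancels between the two currents. The same dominations apply to both integrals in (15), which have finite positive limits in units of $\Delta$. Hence $I^{AP}/I^P=\rho[1+o(1)]$, and $\rho\to0$. ∎

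The tunnel barrier and the cascade from high energies have dropped out of Eq. (15), and elastic scattering enters only through $a_1,a_2$ and $A_\pm$. We now determine the shape of the curve $1/\rho$.

**Result 3.** *Fix $a_1>0$, $a_2\ge0$ and $T$, with $a_1T<1$.*

*(i) At $T=0$, $1/\rho$ decreases strictly with $v>0$. For $(a_1+a_2)v\ll1$,*
$$\frac1\rho\simeq\frac{\Gamma(p+\theta+2)}{A_+\Gamma(\theta)\Gamma(p+2)}\,(eV-V_B)^{-\theta}. \tag{17}$$

*(ii) At $T>0$, for $p=0$ or $p\ge1$, $1/\rho$ increases strictly up to a single maximum and decreases strictly beyond it.*

*(iii) As $v\to\infty$, $\rho$ tends to*
$$\rho_\infty=\Gamma(\theta)\,T^\theta\left[A_+\,\zeta(\theta,a_1T)+A_-\,\zeta(\theta,1-a_1T)\right], \tag{18}$$
*where $\zeta(\theta,x)=\sum_{m\ge0}(m+x)^{-\theta}$ is the Hurwitz zeta function. At $T=0$ this is $\Gamma(\theta)A_+a_1^{-\theta}$, and it increases strictly with $T$.*

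*Proof.* Monotone convergence gives $\rho_\infty=\int A(\omega)e^{-a_1\omega}d\omega$, which increases with $T$ because $B$ does. Expanding $B$ in a geometric series gives (18).

For the other parts, use the energy before the flip, $\eta=\varepsilon+\omega$, as the variable. The numerator and denominator of (15) become
$$\mathcal N(v)=\int f(\eta-v)e^{-a_1\eta}n(\eta)\,d\eta,\qquad\mathcal D(v)=\int f(\eta-v)e^{-a_1\eta}d(\eta)\,d\eta,$$
where
$$n(\eta)=\int_0^\infty\varepsilon^pe^{-a_2\varepsilon}A(\eta-\varepsilon)\,d\varepsilon,\qquad d(\eta)=\eta^pe^{-a_2\eta}\,\Theta(\eta).$$
For $\eta>0$,
$$\frac{n(\eta)}{d(\eta)}=\int_{-\infty}^\eta A(\omega)\,e^{a_2\omega}\Big(1-\frac\omega\eta\Big)^p\,d\omega. \tag{19}$$

At $T=0$ only $\omega>0$ contributes, so (19) increases strictly with $\eta$. The ratio $\rho$ is its average over $0<\eta<v$ with a fixed positive weight, and so increases strictly with $v$. Setting $a_1=a_2=0$ in (15) leaves a beta integral, which gives (17).

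Now let $T>0$. Expression (19) is increasing in $\eta$ for $p=0$, and convex in $1/\eta$ for $p\ge1$. For $\eta\le0$ we have $d=0<n$. Thus, for every $\lambda>0$, the function $n-\lambda d$ is negative at most on one interval.

The kernel $f(\eta-v)=e^{v/T}/(e^{v/T}+e^{\eta/T})$ is a Cauchy kernel times a positive factor, and is therefore totally positive. Such a kernel does not increase the number of sign changes, and keeps the order of the signs when that number is preserved [14]. Hence $\mathcal N-\lambda\mathcal D$ never shows the sign pattern $-,+,-$. Since $\rho$ is real analytic and not constant, it remains only to show that its minimum is attained.

As $v\to-\infty$, $\mathcal D(v-\omega)/\mathcal D(v)\to e^{-\omega/T}$. Fatou's lemma then gives
$$\liminf\rho\ge\int_{\omega<0}A(\omega)\,e^{|\omega|/T}d\omega=\infty.$$

For large $v$, put $\psi=e^{-a_1\eta}(n-\rho_\infty d)$. Its integral vanishes, so
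$$\mathcal N-\rho_\infty\mathcal D=-\int[1-f(\eta-v)]\,\psi(\eta)\,d\eta.$$
As $\eta\to\infty$, $n/d\to\infty$ and $n$ stays bounded below. The negative part of $\psi$ therefore has bounded support, and contributes $O(e^{-v/T})$ to the last integral. The positive part contributes at least a constant times $e^{-a_1v}$, which dominates because $a_1T<1$. So $\rho<\rho_\infty$ for large $v$, and the minimum is attained. ∎

These results have a simple interpretation. In AP, an electron can cross $F_1$ as a majority electron, flip its spin near the spacer, and cross $F_2$ as a majority electron again. It thereby avoids the strong minority attenuation. An energy loss $\omega$ in the flip costs only the factor $e^{-a_1\omega}$ for crossing $F_1$ at the higher energy. Raising the bias admits larger losses and lowers the magnetocurrent, until this factor cuts them off. Below threshold, magnon absorption helps the AP current over the barrier, and the two effects together produce the maximum.

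With $K=0$, Eq. (7) gives $I^{AP}/I^P\le Ce^{-\gamma w}$. The rise of the magnetocurrent with bias found in Ref. [3] is a property of this term. By Result 1, the term is negligible once $w$ exceeds a large multiple of $\ln(1/\Delta)$. The maximum in Result 3 also needs no structure in the collector bands, so it is distinct from the mechanism of Ref. [7].

For $a_1T\ll1$, the plateau (18) reads
$$\frac1{MC}\simeq\Gamma(\theta)\left[A_+a_1^{-\theta}+(A_++A_-)\,\zeta(\theta,1)\,T^\theta\right]. \tag{20}$$
For magnons this yields a $T^{3/2}$ law, one of the two forms assumed for the polarization in Ref. [3]. At $T=0$ it yields $MC\propto w_1^{3/2}$, independent of $w_2$. Once $F_2$ is opaque to minority electrons, further thickening of it loses current without raising the plateau.

There is also a limit on the trade between signal and magnetocurrent. At $T=0$ and fixed $v>0$, the proof of Result 1 gives $I^P\le Ce^{-\kappa_1(V_B)w_1}$. Hence, for thick bases,
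$$MC\le C\,[\ln(1/I^P)]^\theta,$$
and $w_2=w_1$ attains this order. Attenuation alone would give a power of $1/I^P$.

The model is semiclassical, has finitely many channels, and takes $\theta$ as an input. It omits a magnon gap and elastic spin-orbit flips, either of which would modify the laws at sufficiently small $\Delta$. Equation (15) is asymptotic, and we have not evaluated the constants for a particular material or fitted any data. In particular, we do not claim that the 45 Å and 20 Å films of Ref. [3] are already in this regime. The threshold law (17) needs only opaque minority channels, whereas the plateau also needs $a_1v\gg1$.

In conclusion, we have bounded the hot electron magnetocurrent at all thicknesses and found its exact thick-base form, with elastic and inelastic scattering included to all orders. Its dependence on bias, temperature and thickness is described by the single function (15). The decrease $(eV-V_B)^{-\theta}$ above threshold, with an amplitude independent of both ferromagnet thicknesses, would be the most direct experimental test.
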